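\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pro}[1][Proof]{\noindent{\it #1:} }{\hfill $\square$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{On prescribed values of tame Belyi maps \\ and postcritical dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

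\begin{quotation}
\noindent\small {\bf Abstract} --- On a curve over the algebraic closure of a finite field, tame Belyi maps take arbitrarily prescribed values at finitely many points. As a consequence, the realization problem of DeMarco, Koch and McMullen has a positive answer in every positive characteristic: each self-map of a finite set of at least three points of the line is the postcritical dynamics of a rigid, tamely ramified rational map. For the original problem over $\bQ^\alg$ we obtain a solution modulo arbitrary powers of almost every prime.
\end{quotation}

\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{The realization problem}
A rational map $f:\bP^1\to\bP^1$ of degree at least $2$ with branch locus $V(f)$ has the postcritical set
\[ P(f)=\bigcup_{j\geq 0} f^{\circ j}\big(V(f)\big), \]
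and $f$ restricts to a self-map of this set. Over the complex numbers, Thurston's theorem \cite{DH} says that a map with finite postcritical set is either a flexible Latt\`es map or rigid. In the second case it is conjugate to a map defined over $\bQ^\alg$. Conversely, DeMarco, Koch and McMullen showed that every finite subset of $\bP^1(\bQ^\alg)$ with at least two points is a postcritical set. They asked whether the dynamics on it can be prescribed as well, see \cite{DKM} Theorem 1.1 and Question 1.2.

\begin{quest}[DeMarco--Koch--McMullen]\label{q:dkm}
Let $X\subset\bP^1(\bQ^\alg)$ be finite with $\#X\geq 3$. Is every map $F:X\to X$ the restriction of a rigid rational map $f$ with $P(f)=X$?
\end{quest}

In \cite{DKM} the answer is shown to be positive for $\#X=3$, and for all $X$ after a small perturbation of $X$ in the complex topology. The maps constructed there for an unperturbed $X$ satisfy $\#f(X)\leq 3$, because Belyi's theorem \cite{Belyi} sends a given finite set into $\{0,1,\infty\}$. Its refinements by Mochizuki \cite{Mo} and by Scherr and Zieve \cite{SZ} keep a second set away from these three points, and Buonerba \cite{Bu} prescribes orders of poles while bounding the remaining ramification. These results do not prescribe any value outside $\{0,1,\infty\}$.

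\subsection{Positive characteristic}
Throughout the paper \textbf{$k$ is an algebraic closure of $\bF_p$}, and curves over $k$ are smooth, projective and connected.

The counterpart over $k$ of a cover in characteristic $0$ is a tamely ramified cover. Belyi's theorem holds for tame covers by work of Fulton \cite{Fu} and Sa\"{\i}di \cite{Sa} if $p$ is odd, and by Sugiyama and Yasuda \cite{SY} if $p=2$. Kedlaya, Litt and Witaszek \cite{KLW} obtain it over a finite ground field. The usual last step is composition with $z^{q-1}$, which collapses $\bP^1(\bF_q)$ to three points. So Question \ref{q:dkm} makes sense for tame maps over $k$, and it meets the same obstacle there.

\subsection{Results and plan of the paper}
Sections \ref{sec:line}--\ref{sec:interpolation} remove this obstacle. By Theorem \ref{thm:interpolation}, every curve over $k$ has a tame map to $\bP^1$ with a prescribed branch locus of at least three points, and with prescribed values, ramification indices and leading terms at finitely many points. Only the evident local conditions have to be imposed. For odd $p$ one can prescribe Taylor expansions to any order.

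In Section \ref{sec:dynamics} we answer Question \ref{q:dkm} over $k$. Theorem \ref{thm:dynamics} realizes every pair $(X,F)$, without perturbation and for every $p$, by a rigid tame map. The local degrees along $X$ may be any integers prime to $p$.

Section \ref{sec:lift} returns to characteristic $0$. Theorem \ref{thm:lift} realizes a given pair $(X,F)$ modulo $p^m$ by a rigid postcritically finite map over $\bQ^\alg$ with good reduction. Here $m$ is arbitrary, and we work at any place above an odd prime $p$ at which $X$ is unramified and has good reduction.

Question \ref{q:dkm} over $\bQ^\alg$ itself is \emph{not} settled here. The construction of Section \ref{sec:line} relies on Frobenius, and the maps of Theorem \ref{thm:lift} depend on $p$ and $m$.

The following terminology will be in force.

\subsection{} A nonconstant map of curves is \textbf{tame} if all its ramification indices are prime to $p$. We put $B=\{0,1,\infty\}$. A \textbf{Belyi map} is a tame map to $\bP^1$ with branch locus contained in $B$. Composites of tame maps are tame, and
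\begin{equation}\label{eq:branch}
V(g\circ h)=V(g)\cup g\big(V(h)\big).
\end{equation}

\subsection{Germs}
Let $x$ be a point of a curve with function field $K$. We write $K_x$ for the completion at $x$ and $\fm_x$ for the maximal ideal of its valuation ring. A \textbf{germ} at $x$ is a nonconstant element $\varphi\in K_x$, viewed as a map from the formal neighbourhood of $x$ to $\bP^1$. It has a value $\varphi(x)\in\bP^1(k)$ and a ramification index.

Two germs $\varphi,\psi$ \textbf{agree to order $m$}, where $m\geq1$, if they have the same value and $\varphi^\ast s/\psi^\ast s\in 1+\fm_x^m$ for a parameter $s$ at that value. This does not depend on $s$, and it is preserved by composition with a nonconstant map on the left. Agreement to order $1$ means that value, ramification index and leading term coincide.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Prescribed values on the projective line}\label{sec:line}

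\subsection{Irreducible polynomials in progressions}
We need Dirichlet's theorem for $\bF_q[z]$ in the following form, see \cite{Rosen} Theorem 4.8. Given an invertible residue class modulo a nonconstant polynomial, for every sufficiently large $d$ the class contains a monic irreducible polynomial of degree $d$.

\subsection{The basic construction}
Multiplication by a $p$-th power changes the values of a function but not its logarithmic derivative. Modifications by $p$-th powers are familiar from wildly ramified covers of the affine line, see for example \cite{Ke}. To remain tame we choose the $p$-th power so that all its zeros are already zeros of the given function.

\begin{prop}\label{prop:values}
Let $S\subset\bP^1(k)$ be finite and let $c:S\to k^\ast$ be any map. Then there is a Belyi map $\beta:\bP^1\to\bP^1$ which is \'etale along $S$ and restricts to $c$.
\end{prop}
\begin{pro}
Choose a coordinate $z$ on the source such that $S$ avoids $0,1,\infty$, and a finite field $\bF_q$ containing $S$ and $c(S)$. By Dirichlet's theorem there is a monic irreducible $v\in\bF_q[z]$ of degree $d\equiv 1 \bmod 2(q-1)$ with
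\[ v(0)=-1 \qquad\text{and}\qquad v(x)=\frac{c(x)}{x-1}\quad\text{for all } x\in S. \]
Put $Q=q^d$ and $n=(Q-1)/(q-1)$. Then $n<Q$ and $n\equiv 1\bmod p$, and moreover $n\equiv d\equiv 1\bmod (q-1)$. A root $\alpha$ of $v$ has norm $\alpha^n=(-1)^dv(0)=1$ to $\bF_q$. Hence $v$ divides $z^n-1$. We set
\[ \beta(z)=(z^n-1)\,v(z)^Q. \]
For $x\in S$ we have $x^n=x$ and $v(x)^Q=v(x)$, so $\beta(x)=c(x)$.

Since $\beta'=z^{n-1}v^Q$, the map $\beta$ can ramify only at the roots of $v$, at $\infty$ and at $0$. None of these points lies in $S$. At a root of $v$ the value is $0$ and the index is $Q+1$. At $\infty$ the value is $\infty$ and the index is $n+dQ$. Near $0$ we have $v^Q=-1+O(z^Q)$, so $\beta=1-z^n+O(z^Q)$, with value $1$ and index $n$. All these indices are prime to $p$.
\end{pro}

\subsection{Fixing one set and collapsing another}
\begin{cor}\label{cor:retract}
Let $Z$ and $V$ be disjoint finite subsets of $\bP^1(k)$ with $Z\cap B=\emptyset$, and let $m\geq 1$. Then there is a Belyi map $\beta:\bP^1\to\bP^1$ with $\beta(V)\subset B$ which agrees with the identity to order $m$ at every point of $Z$.
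\end{cor}
\begin{pro}
Proposition \ref{prop:values} yields a Belyi map $\beta_0$ which fixes $Z$ pointwise, is \'etale along $Z$, and sends $V\cup B$ to $1$. By (\ref{eq:branch}) every iterate of $\beta_0$ is a Belyi map with the same properties. At a point of $Z$, the map $\beta_0$ induces an automorphism of the finite ring $\bF_q[s]/(s^{m+1})$ for a suitable $q$. Some iterate therefore induces the identity at all points of $Z$.
\end{pro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two auxiliary maps}\label{sec:aux}

The map of Corollary \ref{cor:retract} will be placed between two other maps. The outer one provides the branch locus and the ramification indices, and the inner one provides the germs.

\subsection{Many unramified points in every fibre}
\begin{lem}\label{lem:unramified}
For every $r$ there is a Belyi map $\gamma:\bP^1\to\bP^1$ with at least $r$ unramified points in each fibre.
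\end{lem}
\begin{pro}
Choose $n>r$ prime to $p$ and a power $Q$ of $p$ with $Q\geq n+r+2$. Let $\alpha\neq1$ satisfy $\alpha^{Q-n}=1$, and put $\lambda=\alpha^n=\alpha^Q\neq 1$. We define
\[ \gamma=\frac{1-z^n}{1-(\alpha z)^n}\cdot\Big(\frac{1-\alpha z}{1-z}\Big)^Q. \]
This function has $n-1$ simple zeros and a zero of order $Q-1$ at $\alpha^{-1}$. It has $n-1$ simple poles and a pole of order $Q-1$ at $1$. Its degree is thus $n+Q-2$. Furthermore
\[ \frac{\gamma'}{\gamma}=\frac{n(\lambda-1)z^{n-1}}{(1-z^n)(1-\lambda z^n)}
\qquad\text{and}\qquad
\gamma-1=\frac{(1-\lambda)(z^Q-z^n)}{(1-\lambda z^n)(1-z^Q)}. \]
By the first formula, the only further ramified points are $0$ and $\infty$. By the second, both map to $1$ with index $n$. So $\gamma$ is a Belyi map, and its fibre over $1$ contains $Q-n-2$ unramified points.
\end{pro}

\subsection{Prescribed ramification}
The next lemma puts no condition on the position of the marked points in the source. The induction is that of \cite{DKM} Lemma 2.2.

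\begin{lem}\label{lem:outer}
Let $Y\subset\bP^1(k)$ be finite with $\#Y\geq3$. For $i=1,\ldots,r$ let $y_i\in\bP^1(k)$, and let $e_i\geq 1$ be prime to $p$, with $e_i=1$ if $y_i\notin Y$. Then there are a tame map $g:\bP^1\to\bP^1$ and distinct points $z_1,\ldots,z_r\notin B$ such that
\begin{itemize}
\item[(i)] $g(z_i)=y_i$ with ramification index $e_i$,
\item[(ii)] $V(g)=Y$ and $g(B)\subset Y$,
\item[(iii)] some ramification index of $g$ is at least $3$.
\end{itemize}
\end{lem}
\begin{pro}
Fix $\ell\geq3$ prime to $p$, and add the pairs $(y,\ell)$ for all $y\in Y$ to the list of pairs $(y_i,e_i)$. It suffices to find a tame $g$ with $V(g)\subset Y$ and distinct points $z_i$ satisfying (i) for the longer list. Indeed, then $V(g)=Y$ and (iii) holds, and a change of coordinate on the source moves three of the added points to $B$.

We may assume $B\subset Y$. We start with a map $g$ from Lemma \ref{lem:unramified}, distinct unramified points $z_i\in g^{-1}(y_i)$, and one more point $z_0\in g^{-1}(Y)$. For each $i$ with $e_i>1$ in turn, we precompose $g$ with the Kummer cover $\bP^1\to\bP^1$ of degree $e_i$ branched at $z_0$ and $z_i$. We then replace every $z_j$, including $z_0$, by a preimage. This changes the index at $z_i$ from $1$ to $e_i$ and preserves the indices at $z_j$ for $j\neq 0,i$. The branch locus stays inside $Y$ by (\ref{eq:branch}).
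\end{pro}

\subsection{Prescribed \'etale germs}
For odd $p$ the following lemma is a dimension count as in \cite{Fu} \S8. For $p=2$ we use the theorem of Sugiyama and Yasuda \cite{SY} that every curve over $k$ has a tame map to $\bP^1$. Pseudotame functions, and the passage to a cube plus a fourth power, are also taken from \cite{SY}. We add local conditions to their construction.

\begin{lem}\label{lem:inner}
Let $S$ be a finite set of points of a curve $C$, and for $x\in S$ let $\psi_x$ be an \'etale germ at $x$ with value in $k$. Let $m\geq1$, with $m=1$ if $p=2$. Then there is a tame map $h:C\to\bP^1$ which agrees with $\psi_x$ to order $m$ at each $x\in S$, and such that $V(h)$ is disjoint from $Z=\{\psi_x(x)\ ;\ x\in S\}$.
\end{lem}
\begin{pro}
We may assume $S\neq\emptyset$. Fix a point $o\notin S$. Let $R$ be the ring of functions regular away from $o$, and let $L(N)\subset R$ consist of those with a pole of order at most $N$. Let $g_C$ be the genus of $C$.

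\emph{The case $p>2$.} Let $N$ be large and prime to $p$. The functions $h\in L(N)$ with $h\equiv\psi_x\bmod\fm_x^{m+1}$ for all $x\in S$ form a nonempty affine space $H$. By Riemann--Roch, the expansion of $h\in H$ modulo $\fm_y^3$ is arbitrary at each $y\notin S\cup\{o\}$. Having index at least $3$ at $y$ is therefore a condition of codimension $2$ on $H$. So is being ramified at $y$ with value in $Z$. As $y$ moves in a curve, a general $h\in H$ satisfies neither condition at any $y$. A general $h$ also has a pole of exact order $N$. Such an $h$ is as required.

\emph{The case $p=2$.} Call $t\in K_y$ \textbf{pseudotame} if $t=a^4+b$ with $\ord_y(b)$ odd. Tame germs are pseudotame. The property is preserved by adding a fourth power and by multiplying with a nonzero fourth power. It is also preserved by cubing: either $\ord_y(t)$ is odd, or $\ord_y(b)>\ord_y(a^4)$ and $t^3=a^{12}+a^8b(1+\ldots)$. As $1/t=t^3/t^4$, it is preserved by the action of $\PGL_2(K_y^4)$. The orbit of a pseudotame element contains a uniformizer: subtract $a^4$, invert if $\ord_y(b)\equiv3\bmod 4$, and multiply by a fourth power.

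We begin with a tame function on $C$. By weak approximation, some element of $\PGL_2(K^4)$ turns it into a function $t$ which is pseudotame everywhere and a uniformizer at all $x\in S$. After multiplication by a fourth power which is a unit along $S$, we also have $t\in R$.

Write $t=a_o^4+b_o$ in $K_o$ with $\ord_o(b_o)$ odd. Choose $a\in R$ with a pole of large order such that $a^4dt$ and $d\psi_x$ have the same value at each $x\in S$. By Riemann--Roch there is $b\in R$ vanishing on $S$ such that $\ord_o(b+aa_o)$ is bounded below independently of $a$. Then
\[ a^4t+b^4=(b+aa_o)^4+a^4b_o \]
vanishes on $S$ and has a pole of odd order $N$, which we can make as large as we like. Pick $\kappa\in k^\ast$ outside its branch locus, and $\rho\in k$ with $\rho^3\kappa^2=1$. The function
\[ u=\rho\,(a^4t+b^4+\kappa) \]
is pseudotame everywhere and has only simple zeros. The differentials $d(u^3)=u^2du$ and $d\psi_x$ have the same value at each $x\in S$.

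The zeros of $du$ have even order. We write them as $\sum_{y\in T}2n_y\,y$, so that $\sum n_y=(N+2g_C-1)/2$. The sets $S$, $T$ and $u^{-1}(0)$ are pairwise disjoint. For $y\in T$ we have $u^3=a_y^4+b_y$ with $\ord_y(b_y)$ odd. Differentiating gives $\ord_y(b_y)=2n_y+1$, and so $a_y$ is regular. Fix $\theta\in k$ with $\theta^4\notin Z$, and put $N'=\sum n_y+\#S+2g_C$. By Riemann--Roch the conditions
\[ c\equiv a_y+\theta \bmod \fm_y^{n_y}\quad (y\in T), \qquad c(x)^4=\psi_x(x)+u(x)^3\quad (x\in S) \]
define a nonempty affine subspace of $L(N')$, on which evaluation at any zero of $u$ is nonconstant. We choose $c$ in this subspace with $c(y)^4\notin Z$ for all $y\in u^{-1}(0)$, and set $h=u^3+c^4$.

For large $N$ we have $4N'=2N+O(1)<3N$, so $h$ has a pole of odd order $3N$. Since $dh=u^2du$, all other ramified points lie in $T$ or in $u^{-1}(0)$. At $y\in T$ we have $h\equiv\theta^4+b_y\bmod\fm_y^{4n_y}$, so the value is $\theta^4$ and the index is $2n_y+1$. At $y\in u^{-1}(0)$ the value is $c(y)^4$ and the index is $3$. Thus $h$ is tame and $V(h)$ avoids $Z$. Along $S$ it has the required values and differentials.
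\end{pro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Interpolation with prescribed branch locus}\label{sec:interpolation}

\subsection{The interpolation theorem}
\begin{thm}\label{thm:interpolation}
Let $C$ be a curve over $k$, and let $S\subset C(k)$ and $Y\subset\bP^1(k)$ be finite sets with $\#Y\geq3$. For $x\in S$ let $\varphi_x$ be a tame germ at $x$, which is \'etale if its value is not in $Y$. Let $m\geq1$, with $m=1$ if $p=2$.

Then there is a tame map $f:C\to\bP^1$ with $V(f)=Y$ which agrees with $\varphi_x$ to order $m$ at every $x\in S$.
\end{thm}

\begin{rmk}
(1) The conditions on the germs are plainly necessary.

(2) For $p=2$ some bound on $m$ is necessary too, for a reason that also underlies \cite{SY}. In terms of Hasse derivatives, one sixth of the Schwarzian derivative is
\[ \frac{f^{[1]}f^{[3]}-(f^{[2]})^2}{(f^{[1]})^2}\,dz^2. \]
This expression obeys the usual chain rule in every characteristic. For $f=z^e$ it equals $\frac{1-e^2}{12}\,dz^2/z^2$, which vanishes modulo $2$ for odd $e$. For a tame $f:\bP^1\to\bP^1$ it is therefore regular everywhere, and hence zero. So no such $f$ agrees with $z+z^3$ to order $3$ at $0$.
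\end{rmk}

\begin{pro}
Apply Lemma \ref{lem:outer} to the values and indices $e_x$ of the germs $\varphi_x$. We obtain a map $g$ and a set $Z$ of distinct points $z_x\notin B$. Let $s$ be a parameter at $\varphi_x(x)$. As $e_x$ is prime to $p$, both $g^\ast s$ at $z_x$ and $\varphi_x^\ast s$ at $x$ are $e_x$-th powers of formal parameters. Hence $\varphi_x=g\circ\psi_x$ for an \'etale germ $\psi_x$ with value $z_x$.

Lemma \ref{lem:inner} gives a tame $h:C\to\bP^1$ which agrees with the $\psi_x$ to order $m$ and has $V(h)\cap Z=\emptyset$. Let $\beta$ be the map of Corollary \ref{cor:retract} for $Z$ and $V=V(h)$. Then $\beta\circ h$ is a Belyi map by (\ref{eq:branch}), and it still agrees with the $\psi_x$ to order $m$. The composite $f=g\circ\beta\circ h$ is tame and has the required germs. Its branch locus is $Y$ by (\ref{eq:branch}) and Lemma \ref{lem:outer} (ii).
\end{pro}

\subsection{Belyi maps}
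We record the case $Y=B$ with \'etale germs and $m=1$.

\begin{cor}\label{cor:belyi}
Let $x_1,\ldots,x_r$ be distinct points of a curve $C$. Let $y_1,\ldots,y_r\in\bP^1(k)$ be arbitrary, and let $\delta_i:T_{x_i}C\to T_{y_i}\bP^1$ be isomorphisms of tangent spaces. Then there is a Belyi map $\beta:C\to\bP^1$ with $\beta(x_i)=y_i$ and $d_{x_i}\beta=\delta_i$ for all $i$.
\end{cor}

In particular, of two disjoint finite sets one can be sent into $B$ and the other away from $B$. This is the tame analogue of the noncritical Belyi maps of \cite{Mo} and \cite{SZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Postcritical dynamics}\label{sec:dynamics}

\subsection{The pullback map}
Let $f:\bP^1\to\bP^1$ be tame with finite postcritical set $X$, and assume $\#X\geq3$. We choose the coordinate so that $B\subset X$. Let $W$ be the ring of Witt vectors of $k$. For a complete noetherian local $W$-algebra $A$ with residue field $k$, let $\cM(A)$ be the set of lifts of the points of $X$ to $\bP^1(A)$ in which $0,1,\infty$ lift to $0,1,\infty$. Thus
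\[ \cM\cong\Spf W[[u_1,\ldots,u_{\#X-3}]]. \]

By Theorem \ref{thm:deform} of Appendix \ref{app:deform}, an element of $\cM(A)$ determines a lift $\tilde f$ of $f$ branched along it, together with a lift of each point of $f^{-1}(X)\supset X$. We normalize the coordinate on the source so that $0,1,\infty$ lift to themselves. The lifted points of $X$ then form a new element of $\cM(A)$. This defines a morphism
\[ \sigma_f:\cM\to\cM, \]
the formal version of Thurston's pullback map \cite{DH}. Its fixed points are the deformations of $f$, up to conjugation, which preserve the ramification indices and the orbit relations of the critical points.

\subsection{Definition}
Let $d\sigma_f$ be the differential of $\sigma_f$ on the tangent space
\[ \cM(k[\varepsilon])=\Big(\bigoplus_{x\in X}T_x\bP^1\Big)\Big/\,{\rm H}^0(\bP^1,T_{\bP^1}), \qquad \varepsilon^2=0. \]
We call $f$ \textbf{rigid} if $1$ is not an eigenvalue of $d\sigma_f$. Equivalently, $f$ has no nontrivial first order deformation of the kind just described. By the implicit function theorem, the fixed locus of $\sigma_f$ is then isomorphic to $\Spf W$. So a rigid map does not deform in characteristic $p$, and it has a unique lift of this kind to $W$.

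\subsection{Realization}
\begin{thm}\label{thm:dynamics}
Let $X\subset\bP^1(k)$ be finite with $\#X\geq3$. Let $F:X\to X$ be any map, and for $x\in X$ let $e_x\geq1$ be prime to $p$. Then there is a rigid tame map $f:\bP^1\to\bP^1$ with
\[ V(f)=P(f)=X \qquad\text{and}\qquad f|_X=F, \]
whose local degree at each $x\in X$ is $e_x$.
\end{thm}

\begin{rmk}
The shape $f=g\circ\beta$ of the solution is that of \cite{DKM} \S2. There $\beta$ collapses $X$ into $B$, whereas here it is injective on $X$.
\end{rmk}

\begin{pro}
Apply Lemma \ref{lem:outer} with $Y=X$ to the pairs $(F(x),e_x)$. We obtain $g$ and distinct points $z_x\notin B$. For any family $\delta$ of isomorphisms $\delta_x:T_x\bP^1\to T_{z_x}\bP^1$, Corollary \ref{cor:belyi} provides a Belyi map $\beta$ with
\begin{equation}\label{eq:beta}
\beta(x)=z_x \quad\text{and}\quad d_x\beta=\delta_x \qquad\text{for all } x\in X.
\end{equation}
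The map $f=g\circ\beta$ is tame, restricts to $F$, and has local degrees $e_x$. We have $V(f)=X$ by (\ref{eq:branch}), and $f(X)\subset X$. Hence $P(f)=X$.

It remains to choose $\delta$ so that $f$ is rigid. Let $\xi\in\cM(k[\varepsilon])$, and let $\tilde g$ be the lift of $g$ branched along $\xi$. We normalize its source so that the three points of $B\subset g^{-1}(X)$ do not move. The point $z_x$ then moves by a vector $\dot z_x(\xi)\in T_{z_x}\bP^1$, which does not depend on $\beta$. Since $\beta$ is branched only over $B$, the lift of $f$ along $\xi$ is the composite of $\tilde g$ with the constant lift of $\beta$. Therefore
\[ d\sigma_f(\xi)=\text{the class of }\ \big(\delta_x^{-1}\,\dot z_x(\xi)\big)_{x\in X}. \]
In particular $d\sigma_f$ depends only on $g$ and $\delta$. Replacing all $\delta_x$ by $\lambda\delta_x$, with $\lambda\in k^\ast$, multiplies it by $\lambda^{-1}$. For all but finitely many $\lambda$ the resulting map is rigid.
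\end{pro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lifting to characteristic zero}\label{sec:lift}

\subsection{Definition}
A \textbf{good Belyi map} is a lift to $W$, in the sense of Theorem \ref{thm:deform}, of a Belyi map $\bP^1_k\to\bP^1_k$ along the sections $0,1,\infty$. If $\beta_1$ and $\beta_2$ are good Belyi maps and $\beta_2$ fixes $0,1,\infty$, then $\beta_2\circ\beta_1$ is a good Belyi map. A Belyi map over $k$ which fixes $0,1,\infty$ has a unique good lift which fixes $0,1,\infty$. This lift is defined over the Witt vectors $W(\bF_q)$ of a finite field.

We write $\bar x$ for the reduction of $x$, and $[w]\in W$ for the Teichm\"uller representative of $w\in k$.

\subsection{Interpolation modulo prime powers}
\begin{prop}\label{prop:modpm}
Let $p$ be odd and $m\geq1$. Let $x_1,\ldots,x_r\in\bP^1(W)$ have distinct reductions, and let $z_1,\ldots,z_r\in W$ have reductions outside $B$. Let $\delta_i:T_{\bar x_i}\bP^1\to T_{\bar z_i}\bP^1$ be isomorphisms. Then there is a good Belyi map $\beta$ with
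\[ \beta(x_i)\equiv z_i \bmod p^m \qquad\text{and}\qquad d_{\bar x_i}\bar\beta=\delta_i \qquad\text{for all } i. \]
\end{prop}
\begin{pro}
The polynomial $\Phi(T)=(T^p+(1-T)^p-1)/p$ has integer coefficients and linear coefficient $-1$. For $w\in k$, the element $([w]+[1-w]-1)/p$ of $W$ reduces to $\Phi(w^{1/p})$. So we can choose distinct points $w_1,\ldots,w_r\in k\setminus\{0,1\}$ with
\begin{equation}\label{eq:teich}
[w_i]+[1-w_i]\not\equiv 1\bmod p^2.
\end{equation}
Let $\cB$ be the monoid of good Belyi maps which fix $0,1,\infty$ and whose reductions fix all $w_i$. These reductions are \'etale at $w_i$. Hence $\cB$ acts by isometries on the product of residue discs $D=\prod_i([w_i]+pW)$. Each $\varphi\in\cB$ has a \textbf{multiplier} $(\bar\varphi'(w_i))_i\in(k^\ast)^r$, and all multipliers occur by Corollary \ref{cor:belyi}.

The action of $\varphi$ on $D$ modulo $p^j$ is determined by the automorphisms it induces on the finite rings $W(\bF_q)[z]/(p,z-[w_i])^j$, for a suitable $q$. So this action has finite order. In particular, $\varphi$ has an inverse in $\cB$ modulo any given power of $p$.

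For $j\geq1$ let $E_j$ be the set of $a\in k^r$ for which some $\tau\in\cB$ satisfies
\begin{equation}\label{eq:translation}
\tau(z)\equiv z+p^ja \bmod p^{j+1}\qquad\text{for all } z\in D.
\end{equation}
Such a $\tau$ has multiplier $(1,\ldots,1)$, as one sees by comparing $z$ and $z+p$. We claim that $E_j=k^r$.

Composition shows that $E_j$ is closed under addition. Conjugating $\tau$, modulo $p^{j+1}$, by an element of multiplier $\lambda$ replaces $a$ by $\lambda a$. So $E_j$ is stable under $(k^\ast)^r$. Every vector in $k^r$ is a sum of two elements of $(k^\ast)^r$. It therefore suffices to find one vector in $E_j$ with no zero entry.

Let $\bF_q$ contain the $w_i$. Choose $n>1$ with $n\equiv1\bmod(q-1)$ and $n\equiv1+p^{j-1}\bmod p^j$. As $p$ is odd, $n$ is prime to $p$. The maps $\varphi_0=z^n$ and $\varphi_1=1-(1-z)^n$ lie in $\cB$. We have $(1+ps)^{n-1}\equiv1+p^js\bmod p^{j+1}$ for $s\in W$. On the disc $[w_i]+pW$ this gives, modulo $p^{j+1}$,
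\[ \varphi_0(z)\equiv z+p^{j-1}\big(z-[w_i]\big),\qquad
\varphi_1(z)\equiv z+p^{j-1}\big(z-1+[1-w_i]\big). \]
Thus $\varphi_1\circ\varphi_0^{-1}$ is translation by $p^{j-1}([w_i]+[1-w_i]-1)$ modulo $p^{j+1}$. By (\ref{eq:teich}) the claim follows.

Composing maps as in (\ref{eq:translation}) for $j=1,\ldots,m-1$, we see that the elements of $\cB$ of multiplier $(1,\ldots,1)$ act transitively on $D$ modulo $p^m$.

By Corollary \ref{cor:belyi} there are good Belyi maps $\beta_1$ and $\beta_2$ with $\bar\beta_1(\bar x_i)=w_i$ and $\bar\beta_2(w_i)=\bar z_i$, such that $\beta_2$ fixes $0,1,\infty$ and $\bar\beta_2\circ\bar\beta_1$ has differential $\delta_i$ at $\bar x_i$. By Hensel's lemma, $z_i=\beta_2(z_i')$ for some $z'_i\in[w_i]+pW$. Choose $\tau\in\cB$ of multiplier $(1,\ldots,1)$ with $\tau(\beta_1(x_i))\equiv z_i'\bmod p^m$ for all $i$. Then $\beta=\beta_2\circ\tau\circ\beta_1$ is as required.
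\end{pro}

\subsection{Postcritically finite maps with good reduction}
\begin{thm}\label{thm:lift}
Let $X\subset\bP^1(W)$ be a finite set which contains $0,1,\infty$ and whose points have distinct reductions. Let $F:X\to X$ be any map, and for $x\in X$ let $e_x\geq1$ be prime to $p$. Let $m\geq1$, with $m=1$ if $p=2$.

Then there are a rigid postcritically finite map $f$, defined over $\bQ^\alg\cap W[1/p]$ and with good tame reduction, and a bijection $x\mapsto x'$ from $X$ to $P(f)$, such that
\[ x'\equiv x\bmod p^m \qquad\text{and}\qquad f(x')=F(x)' \]
for all $x\in X$. The local degree of $f$ at $x'$ is $e_x$.
\end{thm}

\begin{rmk}
(1) A finite subset of $\bP^1(\bQ^\alg)$ containing $B$ satisfies the hypothesis on $X$ at all places above almost all primes. For example, $X=\{0,1,4,\infty\}$ with $F$ the identity, which is singled out in \cite{DKM}, is covered for all $p\geq5$.

(2) The theorem is a $p$-adic counterpart of \cite{DKM} Theorem 1.3. As in that proof, we first produce an approximate fixed point of the pullback map. Hensel's lemma takes the place of contraction on Teichm\"uller space.
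\end{rmk}

\begin{pro}
We apply the proof of Theorem \ref{thm:dynamics} to the reduction of $X$. It yields a map $\bar g$, points $\bar z_x$ and isomorphisms $\delta_x$ such that $\bar g\circ\bar\beta$ is rigid for \emph{every} Belyi map $\bar\beta$ satisfying (\ref{eq:beta}). Let $g$ be the lift of $\bar g$ branched along $X$, normalized so that the points of $B$ in its source lift to $0,1,\infty$. Let $z_x\in W$ be the resulting lift of $\bar z_x$.

There is a good Belyi map $\beta$ with $\beta(x)\equiv z_x\bmod p^m$ whose reduction satisfies (\ref{eq:beta}). For odd $p$ this is Proposition \ref{prop:modpm}, and for $m=1$ any good lift of a map satisfying (\ref{eq:beta}) will do. The composite $g\circ\beta$ is the lift of the rigid map $\bar f=\bar g\circ\bar\beta$ branched along $X$. The lift it assigns to $\bar x$ is the point of $\beta^{-1}(z_x)$ in the residue disc of $x$. As $\bar\beta$ is \'etale at $\bar x$, this point is congruent to $x$ modulo $p^m$. Renormalizing the source changes the coordinate only by an automorphism congruent to the identity modulo $p^m$. Hence
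\[ \sigma_{\bar f}(X)\equiv X\bmod p^m. \]

Since $1-d\sigma_{\bar f}$ is invertible, Hensel's lemma gives a fixed point $X'=(x')_{x\in X}$ of $\sigma_{\bar f}$ in $\cM(W)$ with $X'\equiv X\bmod p^m$. Let $f$ be the normalized lift of $\bar f$ along $X'$. It has branch locus $X'$ and maps $x'$ to $F(x)'$ with local degree $e_x$. So $P(f)=X'$.

By Lemma \ref{lem:outer} (iii), the map $f$ has a local degree at least $3$, so it is not a flexible Latt\`es map. By Thurston's theorem it is rigid and conjugate to a map over $\bQ^\alg$. The conjugating automorphism takes three algebraic points to $0,1,\infty\in P(f)$. It is therefore defined over $\bQ^\alg$, and so is $f$.
\end{pro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}

\section{Deformations of tame covers}\label{app:deform}

\subsection{}
We state Grothendieck's theorem on lifting tame covers in the form used above. See \cite{SGA1} Expos\'e XIII, \cite{Fu} \S4, or \cite{We} for the deformation theory in greater generality.

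\begin{thm}[Grothendieck]\label{thm:deform}
Let $A$ be a complete noetherian local ring with residue field $k_0\subset k$. Let $f:\bP^1_{k_0}\to\bP^1_{k_0}$ be tame, with branch locus contained in a finite set $Y$. Assume that all points of $Y$ and of $f^{-1}(Y)$ are $k_0$-rational. For each $y\in Y$ let $\tilde y\in\bP^1(A)$ be a lift.

Then there are a finite flat lift $\tilde f:\bP^1_A\to\bP^1_A$ of $f$, \'etale outside the sections $\tilde y$, and lifts $\tilde x\in\bP^1(A)$ of the points $x\in f^{-1}(Y)$, such that
\[ \tilde f^\ast(\tilde y)=\sum_{f(x)=y}e_x\cdot\tilde x \qquad\text{for all } y\in Y, \]
where $e_x$ is the ramification index of $f$ at $x$. These data are unique up to a unique automorphism of the source which reduces to the identity.
\end{thm}

\subsection{}
In the cited form of the theorem, the source of $\tilde f$ is a smooth proper curve over $A$ with special fibre $\bP^1_{k_0}$. Such a curve is isomorphic to $\bP^1_A$. We call $\tilde f$ the \textbf{lift of $f$ branched along} $(\tilde y)_{y\in Y}$. Uniqueness shows that it is compatible with change of $A$.

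Uniqueness also gives compatibility with composition. Suppose that $f=g\circ\beta$, and let $\tilde g$ be the lift of $g$. Let $\tilde\beta$ be the lift of $\beta$ branched along the sections that $\tilde g$ assigns to the points of $g^{-1}(Y)$. Then $\tilde g\circ\tilde\beta$ is the lift of $f$.

\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{DKM20}

\bibitem[Be79]{Belyi} Belyi, G.~V., On Galois extensions of a maximal cyclotomic field, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{43} (1979), 267--276.

\bibitem[Bu26]{Bu} Buonerba, F., Belyi maps with bounded ramification and universal curves, arXiv:2612.27302.

\bibitem[DKM20]{DKM} DeMarco, L.~G., Koch, S.~C., McMullen, C.~T., On the postcritical set of a rational map, \emph{Math. Ann.} \textbf{377} (2020), 1--18. Numbering as in arXiv:1709.06866.

\bibitem[DH93]{DH} Douady, A., Hubbard, J.~H., A proof of Thurston's topological characterization of rational functions, \emph{Acta Math.} \textbf{171} (1993), 263--297.

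\bibitem[Fu69]{Fu} Fulton, W., Hurwitz schemes and irreducibility of moduli of algebraic curves, \emph{Ann. of Math.} \textbf{90} (1969), 542--575.

\bibitem[Ke05]{Ke} Kedlaya, K.~S., More \'etale covers of affine spaces in positive characteristic, \emph{J. Algebraic Geom.} \textbf{14} (2005), 187--192.

\bibitem[KLW23]{KLW} Kedlaya, K.~S., Litt, D., Witaszek, J., Tamely ramified morphisms of curves and Belyi's theorem in positive characteristic, \emph{Int. Math. Res. Not.} (2023).

\bibitem[Mo04]{Mo} Mochizuki, S., Noncritical Belyi maps, \emph{Math. J. Okayama Univ.} \textbf{46} (2004), 105--113.

\bibitem[Ro02]{Rosen} Rosen, M., \emph{Number theory in function fields}, Graduate Texts in Mathematics \textbf{210}, Springer, 2002.

\bibitem[Sa97]{Sa} Sa\"{\i}di, M., Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes, \emph{Compositio Math.} \textbf{107} (1997), 319--338.

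\bibitem[SZ14]{SZ} Scherr, Z., Zieve, M.~E., Separated Belyi maps, \emph{Math. Res. Lett.} \textbf{21} (2014).

\bibitem[SGA1]{SGA1} Grothendieck, A., \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Mathematics \textbf{224}, Springer, 1971.

\bibitem[SY20]{SY} Sugiyama, Y., Yasuda, S., Belyi's theorem in characteristic two, \emph{Compositio Math.} \textbf{156} (2020), 325--339.

\bibitem[We99]{We} Wewers, S., Deformation of tame admissible covers of curves, in: \emph{Aspects of Galois theory}, London Math. Soc. Lecture Note Ser. \textbf{256}, Cambridge University Press, 1999, 239--282.

\end{thebibliography}

\end{document}
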